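# Least-squares partial matching under translation has superpolynomial, but quasi-polynomial, complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Translate a set $B$ of $m$ points and match it injectively into a set $A$ of $n$ points, minimizing the sum of squared distances. It has been open since Rote's work of 2010 whether the optimal matchings divide the plane of translations into polynomially many regions. We show that they need not: there can be $m^{\Omega(\log m/\log\log m)}$ regions with $n=2m$. We also reduce the best upper bound from exponential in $m$ to $n^2\exp(O(\log^6 m))$. This gives an exact quasi-polynomial algorithm for the best translation, in every fixed dimension.

## 1. Introduction

Let $A,B\subset\mathbb R^d$ with $|A|=n\ge |B|=m\ge2$. A *matching* is an injection $\mu:B\to A$. Its cost at the translation $t$ is
$$\operatorname{cost}(\mu,t)=\sum_{b\in B}\|b+t-\mu(b)\|^2 .$$
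The function $g_\mu(t)=\operatorname{cost}(\mu,t)-m\|t\|^2$ is affine, and its slope depends only on the set $\mu(B)$. The maximal full-dimensional polyhedra on which $\min_\mu g_\mu$ is affine are the *regions* of the *partial-matching subdivision*. They cover $\mathbb R^d$, and each has a matching that is optimal throughout it. Let $N(A,B)$ be their number.

### Previous results

Rote [12] proved that a line meets the interiors of at most $m(n-m)+1$ regions. Ben-Avraham, Henze, Jaume, Keszegh, Raz, Sharir and Tubis [2] call it "the great open question" of the subject whether $N(A,B)$ is polynomial in $m$ and $n$ in the plane. The question is restated by Agarwal et al. [1]. The best planar bounds I know of are these.

| Quantity | Bound | Source |
|---|---|---|
| Regions, lower bound | $\Omega(m^2(n-m)^2)$ | Ben-Avraham et al. [2] |
| Regions, upper bound | $O(n^2m^{3.5}4^m)$ | Gerbner et al. [6], improving [2] |
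| Time for exact minimization | $O(n^3m^{7.5}4^m)$ | Gerbner et al. [6], improving [2] |

The upper bound of [2] for higher dimensions is also at least exponential in $m$. A different question of Rote, on rotations of sets of equal size, was recently answered in [14].

### New results

**Theorem 1.** There is a constant $c>0$ such that, for all sufficiently large $m$ and all $n\ge 2m$, there are $A,B\subset\mathbb R^2$ with
$$N(A,B)\ge m^{c\log m/\log\log m}.$$
The inequality persists under all sufficiently small perturbations of the points.

**Theorem 2.** For all $A,B\subset\mathbb R^d$ we have $N(A,B)\le\exp(O(d\log^6 n))$. Moreover, $N(A,B)\le n^2\exp(O(\log^6m))$ for $d=2$, and $N(A,B)\le n^{2d}\exp(O(\log^6m))$ for every fixed $d$.

**Theorem 3.** For fixed $d$ and rational input, a pair $(\mu,t)$ of minimum cost can be found deterministically in time $\exp(O(\log^6m))$ times a polynomial in the input length.

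Theorem 1 answers the open question in the negative. Together with Theorem 2, it shows that the worst-case complexity is quasi-polynomial.

### Related ideas

A related work is the analysis of *switch points* by Brooks, Hacker, Landi, Mahler and Stephenson [3]. They study bottleneck matchings of persistence diagrams that vary with a line, and two of their observations have analogues in our problem.

First, an optimal matching can switch at a location obtained by displacing a data point by a difference of other data points. Our lower bound iterates loosely similar displacements: the state of one part of the matching moves the switch locations of the rest.

Second, the parameters can be grouped by how a line splits the data, and this splitting rules out many switches. Our upper bound groups translations $t$ by how hyperplanes normal to $t-t_0$ split $A$, for a reference point $t_0$. It then discards the switches across such a hyperplane, with a controlled error. We use no theorem of [3].

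Recursive replication also underlies the lower bounds for parametric shortest paths of Carstensen [4] and Mulmuley and Shah [10]. Those constructions use a single parameter, which Rote's theorem excludes here. Our networks are a finite form of Minty's monotone networks [9].

## 2. Planar networks with many states

For a function $\pi$ on the vertices of a directed graph and an edge $e=u\to v$, call $\partial\pi(e)=\pi(v)-\pi(u)$ the *tension* of $e$.

**Definition.** A *network* consists of the following data:

- an oriented, connected, simple planar graph of maximum degree at most 3;
- a set of degree-one vertices called *terminals*, each with a *position* $a_v\in\mathbb R^2$;
- a finite set of *states*, where each state $\sigma$ has a parameter $t^\sigma\in\mathbb R^2$, a real potential $\pi^\sigma$ on the vertices, and an integer flow $f^\sigma$ on the edges.

These must satisfy:

- **(N1)** $\pi^\sigma(v)=\langle t^\sigma,a_v\rangle$ at every terminal $v$.
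- **(N2)** $f^\sigma$ is conserved at every non-terminal.
- **(N3)** If $f^\sigma(e)>f^\tau(e)$, then $\partial\pi^\sigma(e)>\partial\pi^\tau(e)$.
- **(N4)** Distinct states have distinct flows.

Two operations preserve these conditions. We may reverse an edge and negate its flow. We may also subdivide an edge, copying its flow and interpolating the potentials linearly.

An edge is *unit* if its flow values all lie in $\{0,1\}$ or all lie in $\{-1,0\}$. A *transversal* is a simple arc $\Gamma$ in some plane drawing of the graph such that:

- $\Gamma$ meets the drawing only in proper crossings with unit edges;
- $\Gamma$ crosses each edge at most once;
- $\Gamma$ crosses every edge incident to a terminal.

This drawing need not respect the positions $a_v$.

**Lemma 4 (replication).** Let $k\ge1$ and $M=2^k$. Suppose a network has $\nu$ vertices, $K$ states, flows of absolute value at most $M$, and a transversal with $\ell\ge1$ crossings. Then there is a network with $MK$ states, flows of absolute value at most $M$, a transversal with
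$$\ell'=6k\ell+4kM$$
crossings, and at most $\nu+3\ell'$ vertices.

The number of states is multiplied by $2^k$, whereas $\ell$ is multiplied only by $6k$. The exponential cost is additive because all crossed edges share it.

### Proof of Lemma 4

**Step 1: the graph.** Up to homeomorphism, a neighbourhood of $\Gamma$ is a rectangle in which $\Gamma$ is horizontal and the crossed edges $e_1,\dots,e_\ell$ are vertical, in this order. Subdivide $e_l$ at its crossing by a vertex $o_l$. This gives two *wires*, one on each side of $\Gamma$. We treat both sides alike and omit the side from the notation.

Orient each wire from its old endpoint $u$ towards $o_l$, and subdivide it as
$$u\to p_{l,k}\to q_{l,k}\to p_{l,k-1}\to q_{l,k-1}\to\dots\to p_{l,1}\to q_{l,1}\to o_l .$$
Write $f^\sigma,\pi^\sigma$ for the states of this subdivided network.

On each side of $\Gamma$, and for each $j=1,\dots,k$, add a directed path parallel to $\Gamma$, called *belt $j$*. Its vertices, in order, are
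$$s_1,\dots,s_M,\quad y_1,p_{1,j},q_{1,j},z_1,\quad\dots,\quad y_\ell,p_{\ell,j},q_{\ell,j},z_\ell,\quad s'_1,\dots,s'_M .$$
The belt uses the existing edges $p_{l,j}\to q_{l,j}$. Its vertices $s_i,y_l,z_l,s_i'$ are new. To each of these new vertices $v$, attach a new terminal $\hat v$ on the side facing away from $\Gamma$. These *pendant* edges are oriented
$$\hat s_i\to s_i,\qquad \hat y_l\to y_l,\qquad z_l\to\hat z_l,\qquad s_i'\to\hat s_i'.$$

```
          ŷ     wire           ẑ
          |      |             |
 ... ---> y ---> p ---> q ---> z ---> ...     belt j
                        |
                       wire, towards Γ
```

The graph remains simple, connected and planar, with maximum degree 3.

For each of the $2k$ belts, take a horizontal segment just outside it. The segment crosses the belt's $2\ell+2M$ pendant edges and the $\ell$ wire edges entering the vertices $p_{l,j}$. Extend these segments beyond the ends of the belts, and join consecutive ones alternately on the left and on the right.

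The resulting simple arc $\Gamma'$ has $\ell'$ crossings. It also crosses the edge at each old terminal $u$, since that edge is now of the form $u\to p_{l,k}$. We have added $\ell+2k(6\ell+4M)\le3\ell'$ vertices.

**Step 2: added flows.** For $\varepsilon\in\{0,1\}^k$ put
$$D_j=\sum_{i\ge j}2^{i-j}\varepsilon_i,\qquad D_{k+1}=0,$$
so that $D_j=2D_{j+1}+\varepsilon_j$. Define a flow $F^\varepsilon$ by doing two things on each belt $j$:

- For each $i\le 2D_{j+1}$, send one unit from $\hat s_i$ along the belt to $\hat s'_i$.
- For each $l$, send $\varepsilon_j$ units along $\hat y_l\to y_l\to p_{l,j}\to q_{l,j}\to z_l\to\hat z_l$.

Call the three belt edges between $y_l$ and $z_l$ *special*. On a special edge, $F^\varepsilon=D_j\le M-1$. On every other edge of belt $j$, $F^\varepsilon$ is a nondecreasing function of $D_{j+1}$ with values in $[0,M]$. Pendant edges carry 0 or 1, and all remaining edges carry 0.

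**Step 3: added potentials.** Set $a_u=0$ for old non-terminals $u$. Fix an integer $L$ larger than $k$ plus the absolute value of every coordinate of every old $a_u$. Number the vertices of belt $j$ by consecutive increasing integers $\lambda(v)$, with
$$\lambda(p_{l,j})=L+4l-j.$$

Let $R$ be large. Give the terminals attached to belt $j$ the positions
$$a_{\hat y}=(\lambda(y),-R^{2j+1}),\qquad a_{\hat z}=(\lambda(z),R^{2j+1}),$$
$$a_{\hat s}=(\lambda(s)-1,0),\qquad a_{\hat s'}=(\lambda(s')+1,0).$$
Put
$$\theta_i=(R^{4i},R^{2i}),\qquad \theta(\varepsilon)=\sum_{i=1}^k\varepsilon_i\theta_i,\qquad T_j=\sum_{i>j}\varepsilon_iR^{4i}.$$

We now define a potential $P=P^\varepsilon$. At every old vertex and every new terminal $v$, let $P(v)=\langle\theta(\varepsilon),a_v\rangle$. For a wire from $u$ to $o_l$, let
$$U_j=(L+4l-j)\,T_j+\sum_{i\le j}\varepsilon_i\langle\theta_i,a_u\rangle\qquad(0\le j\le k),$$
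and set
$$P(p_{l,j})=U_j,\qquad P(q_{l,j})=U_{j-1},\qquad P(o_l)=U_0 .$$
Since $U_0$ does not depend on $u$, the two wires agree at $o_l$. On the other vertices of belt $j$, set
$$P(y)=P(\hat y)+\varepsilon_j,\quad P(z)=P(\hat z)-\varepsilon_j,\quad P(s)=\lambda(s)T_0,\quad P(s')=\lambda(s')T_0 .$$

*Claim A. On every edge $e$ of the subdivided old graph, $\partial P^\varepsilon(e)$ is determined by $F^\varepsilon(e)$.*

An old edge not crossed by $\Gamma$ joins two non-terminals, so its tension is 0. The wire edges outside the belts also have tension 0. For $u\to p_{l,k}$ this holds because $U_k=P(u)$. Finally,
$$\partial P(p_{l,j}\to q_{l,j})=T_j+\varepsilon_j\big[(L+4l-j+1)R^{4j}-\langle\theta_j,a_u\rangle\big].\tag{1}$$
This depends only on the bits $\varepsilon_i$ with $i\ge j$, that is, on $D_j$. Claim A follows.

*Claim B. If $R$ is large enough, then for every edge $e$,*
$$F^\varepsilon(e)>F^{\varepsilon'}(e)\ \Longrightarrow\ \partial P^\varepsilon(e)>\partial P^{\varepsilon'}(e).$$

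The pendant edges at $y$ and $z$ have flow $\varepsilon_j$ and tension $\varepsilon_j$. The pendant edges at $s$ and $s'$ have flow nondecreasing in $D_1$. Their tension is $T_0$, which is strictly increasing in $D_1$ for $R\ge2$.

Now let $e$ lie on belt $j$, and write $\partial P^\varepsilon(e)=\sum_i h_i\varepsilon_i$. Let $R\to\infty$ with the old network, $k$ and $L$ fixed. At a vertex $v$ of this belt, the coefficient of $\varepsilon_i$ in $P(v)$ is

- $\lambda(v)R^{4i}+O(R^{2i+2j+1})$ if $i>j$;
- $O(R^{2i+2j+1})$ if $i\le j$.

Since $\lambda$ increases by one along $e$,
$$h_i=(1+o(1))R^{4i}\ \ (i>j),\qquad h_j=O(R^{4j+1}),\qquad h_i=O(R^{4j-1})\ \ (i<j).$$
Therefore, for large $R$,
$$h_i>\sum_{i'<i}|h_{i'}|\tag{2}$$
for every $i>j$.

If $e$ is special, then (2) also holds for $i=j$. Indeed, $h_j=(1+o(1))R^{4j+1}$ on $y\to p$ and on $q\to z$. On $p\to q$, equation (1) and the choice of $L$ give $h_j\ge R^{4j}$ for large $R$.

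Suppose $F^\varepsilon(e)>F^{\varepsilon'}(e)$, and let $i$ be the largest index at which $\varepsilon$ and $\varepsilon'$ differ. By Step 2, we have $\varepsilon_i=1$ and $\varepsilon_i'=0$. Moreover $i\ge j$ if $e$ is special, and $i>j$ otherwise. So (2) proves Claim B. Fix such an $R$.

**Step 4: the new states.** Extend $f^\sigma$ by zero to the new edges. Extend $\pi^\sigma$ by $\langle t^\sigma,a_v\rangle$ at new terminals, and by zero wherever else it is undefined. For small $\eta>0$, let the state $(\varepsilon,\sigma)$ have
$$t=\theta(\varepsilon)+\eta t^\sigma,\qquad \pi=P^\varepsilon+\eta\pi^\sigma,\qquad f=F^\varepsilon+f^\sigma .$$

Conditions (N1) and (N2) hold by linearity. The flows on the pendant edges determine $\varepsilon$, and then $f-F^\varepsilon$ determines $\sigma$. This gives (N4).

On each edge, either $F^\varepsilon$ vanishes for all $\varepsilon$, or the values $f^\sigma$ all lie in $\{0,1\}$ or all lie in $\{-1,0\}$. Hence the new flows have absolute value at most $M$. The edges crossed by $\Gamma'$ are pendant edges or wire edges outside the belts. They are unit, so $\Gamma'$ is a transversal.

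For (N3), suppose
$$F^\varepsilon(e)+f^\sigma(e)>F^{\varepsilon'}(e)+f^\tau(e).$$
By the dichotomy just stated and integrality, $F^\varepsilon(e)\ge F^{\varepsilon'}(e)$. There are two cases.

- If $F^\varepsilon(e)>F^{\varepsilon'}(e)$, Claim B gives the required inequality of tensions for all small $\eta$.
- If $F^\varepsilon(e)=F^{\varepsilon'}(e)$, then $f^\sigma(e)>f^\tau(e)$, so $e$ belongs to the subdivided old graph. Claim A gives $\partial P^\varepsilon(e)=\partial P^{\varepsilon'}(e)$, and the old (N3) gives $\partial\pi^\sigma(e)>\partial\pi^\tau(e)$.

There are finitely many inequalities, so one $\eta$ works for all of them. ∎

**Corollary 5.** For large $k$ there is a network with $O(4^k)$ vertices, flows of absolute value at most $2^k$, and $2^{\Omega(k^2/\log k)}$ states.

*Proof.* Start with one edge between two terminals, one state with all data zero, and $\ell_0=1$. Apply Lemma 4 with the same $k$ a total of $r=\lfloor k/\log_2(10k)\rfloor$ times. By induction $\ell_i\le(10k)^i2^k$. So the final network has at most $2+3\sum_{i\le r}\ell_i=O(4^k)$ vertices, and it has $2^{kr}$ states. ∎

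## 3. From networks to point sets

We use the following standard theorem (Tamassia and Tollis [13]). Every connected simple planar graph with $\nu$ vertices and maximum degree at most 4 has a plane drawing whose edges consist of $O(\nu)$ axis-parallel segments in total.

**Lemma 6.** Let $G$ be such a graph. For some of its degree-one vertices, prescribe positions with pairwise distinct first coordinates and pairwise distinct second coordinates. Then a subdivision of $G$ with $O(\nu^6)$ vertices can be placed at distinct points of the plane so that:

1. the prescribed vertices are at their positions;
2. the midpoint of each edge $uv$ is strictly closer to $u$ and $v$ than to any other vertex.

*Proof.* Take an axis-parallel drawing. By extending the edge at each prescribed vertex with a short horizontal segment, make the first coordinates of these vertices distinct.

Between each two horizontally consecutive prescribed vertices, remove a narrow vertical strip that contains no segment endpoint. Each remaining slab contains one prescribed vertex. Translate the slab vertically so that this vertex has its prescribed second coordinate.

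Within a strip, we must now reconnect horizontal segments at heights $h_1<h_2<\cdots$ on the left to heights $h_1+\delta<h_2+\delta<\cdots$ on the right. Use paths with one vertical step each. If $\delta>0$, put the steps of higher paths further left. If $\delta<0$, put them further right. These paths are disjoint, and the number of segments grows by a factor $O(\nu)$.

The prescribed vertices now have distinct second coordinates, so we can repeat the operation with the axes exchanged. This gives a drawing with $O(\nu^3)$ segments that satisfies condition 1.

Form the grid of all horizontal and vertical lines through segment endpoints, and subdivide the drawing at every grid point on it. There are $O(\nu^6)$ such points. Each edge now joins consecutive points of a grid line. The closed disk with that edge as diameter contains no other grid point, which gives condition 2. ∎

**Lemma 7.** Suppose a network has $\nu$ vertices, $K$ states, and flows of absolute value at most an integer $M\ge1$. Then there is $m_0=O(M\nu^6)$ such that, for all $m\ge m_0$ and $n\ge2m$, some planar sets with $|B|=m$ and $|A|=n$ have $N(A,B)\ge K$. This persists under small perturbations.

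*Proof.* Perturb the terminal positions so that their first coordinates are distinct and their second coordinates are distinct. Update the terminal potentials by (N1). Condition (N3) survives, since it consists of finitely many strict inequalities. Subdivide and place the network as in Lemma 6, and identify each vertex with its location.

*Thresholds and prices.* For each edge $e$ and each integer $i$ with $-M<i\le M$, condition (N3) lets us choose $c_{e,i}$ such that, in every state,
$$\partial\pi^\sigma(e)>c_{e,i}\ \text{ if } f^\sigma(e)\ge i,\qquad \partial\pi^\sigma(e)<c_{e,i}\ \text{ if } f^\sigma(e)<i .$$
Define the *price* of a vertex $w$ by
$$\beta^\sigma(w)=\langle t^\sigma,w\rangle-\pi^\sigma(w)+\kappa_w .$$
Here $\kappa_w=0$ at terminals, so terminals have price zero by (N1). At non-terminals, $\kappa_w$ is a constant large enough to make the price positive in every state.

*The points.* We first allow coincident points. Let $A$ contain $M\deg(w)$ copies of each non-terminal $w$ and $2M$ copies of each terminal.

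Let $\rho>0$ be small. For each edge $e=u\to v$ and each $i$ with $-M<i\le M$, let $B$ contain the point $b=b_{e,i}$ on the line $uv$ that satisfies
$$\|b-v\|^2-\|b-u\|^2=2\rho\,(c_{e,i}+\kappa_u-\kappa_v).$$
Then $m_0:=|B|=O(M\nu^6)$ and $m_0\le|A|\le2m_0$.

*The optimal matchings at $\rho t^\sigma$.* Put
$$C(b,w)=\|b+\rho t^\sigma-w\|^2+2\rho\,\beta^\sigma(w).$$
As $\rho\to0$, the point $b_{e,i}$ tends to the midpoint of $uv$. So for small $\rho$, only $u$ or $v$ can minimize $C(b_{e,i},\cdot)$. Expanding the squares gives
$$C(b_{e,i},v)-C(b_{e,i},u)=2\rho\,\big(c_{e,i}-\partial\pi^\sigma(e)\big).$$
Thus $b_{e,i}$ has a unique minimizing vertex, which we call *preferred*. It is $v$ if $i\le f^\sigma(e)$, and $u$ otherwise.

Of the points belonging to $e$, exactly $M+f^\sigma(e)$ prefer $v$ and $M-f^\sigma(e)$ prefer $u$. By (N2), a non-terminal $w$ is preferred by exactly $M\deg(w)$ points. A terminal is preferred by at most $2M$ points. Hence some matching sends every point to a copy of its preferred vertex, and any such matching uses all points of $A$ that have positive price.

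For an arbitrary matching $\mu$,
$$\operatorname{cost}(\mu,\rho t^\sigma)=\sum_bC(b,\mu(b))-2\rho\sum_{a\in\mu(B)}\beta^\sigma(a)\ \ge\ \sum_b\min_wC(b,w)-2\rho\sum_{a\in A}\beta^\sigma(a).$$
Equality holds exactly when every point is sent to a copy of its preferred vertex. These matchings are therefore the optimal ones, and each of them determines $f^\sigma$. By (N4), no matching is optimal at two of the $K$ translations $\rho t^\sigma$. So there are at least $K$ regions.

*Padding and perturbation.* To reach the sizes $m$ and $n$, add distant coincident pairs, each consisting of one point of $A$ and one of $B$. Then add further distant points to $A$. If the new points get price zero, the same argument applies.

A small perturbation of the points cannot make a non-optimal matching optimal at any of the $K$ translations. So the conclusion persists, and in particular all points can be made distinct. ∎

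**Proof of Theorem 1.** Apply Lemma 7 to the network of Corollary 5. Then $m_0=O(2^{13k})$. Given a large $m$, choose $k=\frac1{13}\log_2m-O(1)$ with $m_0\le m$. The number of regions is at least
$$2^{\Omega(k^2/\log k)}=m^{\Omega(\log m/\log\log m)}. \qquad ∎$$

## 4. The upper bound

Write $A=\{a_1,\dots,a_n\}$. We identify subsets of $A$ with subsets of $[n]$ and with their indicator vectors.

For $x\in\mathbb R^n$, give a matching $\mu$ the value
$$\sum_{e\in\mu(B)}x_e-\sum_{b\in B}\|b-\mu(b)\|^2 .$$
Let $S(x)$ be the matched set of a matching of maximum value, with ties broken by maximizing $\sum_{e\in\mu(B)}2^e$. Then $|S(x)|=m$, and $S(x+c\mathbf 1)=S(x)$ for every $c\in\mathbb R$.

Put $x(t)_e=2\langle t,a_e\rangle$ and $S_t=S(x(t))$. Then $S_t$ is the matched set of an optimal matching at the translation $t$.

If two matchings have the same matched set and each is optimal somewhere, then they have the same function $g_\mu$. A matching that is optimal at an interior point of a region is optimal throughout that region. Therefore
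$$N(A,B)\le|\{S_t:t\in\mathbb R^d\}|.\tag{3}$$

### 4.1 Three lemmas

The first lemma is the well-known substitutes property of assignment problems (see Kelso and Crawford [7]).

**Lemma 8.** If $x\le x'$ coordinatewise, $x_e=x'_e$, and $e\in S(x')$, then $e\in S(x)$.

*Proof.* Suppose $e\notin S(x)$. Let $\mu$ and $\mu'$ be optimal matchings with matched sets $S(x)$ and $S(x')$. Both cover $B$, so the alternating path that starts at $e$ ends at some $e'\in S(x)\setminus S(x')$.

Exchange the two matchings along this path. The matched sets become $S(x)+e-e'$ and $S(x')-e+e'$. The sum of the two values changes by $x'_{e'}-x_{e'}\ge0$, so both new matchings are optimal. The two tie-breaking sums change by opposite nonzero amounts. One of them therefore increases, a contradiction. ∎

For vectors $u,v$ and $H\subseteq[n]$, let $[u|v]_H$ be the vector that equals $u$ on $H$ and $v$ off $H$. The next lemma says that if few matched points move into $H$, then $H$ and its complement behave almost independently.

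**Lemma 9 (splitting).** Suppose $y\ge y_0$ on $H$ and $y\le y_0$ off $H$. Put $\varphi=|S(y)\cap H|-|S(y_0)\cap H|$. Then
$$\big\|S([y|y_0]_H)-[S(y)|S(y_0)]_H\big\|_1=\varphi=\big\|S([y_0|y]_H)-[S(y_0)|S(y)]_H\big\|_1 .$$

*Proof.* We have $[y|y_0]_H=\max(y,y_0)$. By Lemma 8, the $m$-element set $S([y|y_0]_H)$ is contained in $(S(y)\cap H)\cup(S(y_0)\setminus H)$, which has $m+\varphi$ elements.

Likewise $[y_0|y]_H=\min(y,y_0)$. So $S([y_0|y]_H)$ contains $(S(y_0)\cap H)\cup(S(y)\setminus H)$, which has $m-\varphi$ elements. ∎

The third lemma is Maurey's sampling argument (see [11]). Write $X(H)=\sum_{e\in H}X_e$.

**Lemma 10.** Let $\mathcal H$ be a family of at most $Q\ge1$ subsets of $[J]$, and let $0<\gamma<1$. Any $\ell_1$-ball of radius $\rho>0$ in $\mathbb R^J$ can be partitioned into at most $(2J+1)^{K}$ classes, where $K=\lceil8\gamma^{-2}\ln(4Q)\rceil$, such that
$$|X(H)-X'(H)|\le\gamma\rho$$
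for all $H\in\mathcal H$ and all $X,X'$ in the same class.

*Proof.* Assume the ball is centred at 0, and let $X$ lie in it. Let the random vector $\xi$ equal $\rho\operatorname{sign}(X_e)\mathbf 1_{\{e\}}$ with probability $|X_e|/\rho$ for each $e$, and 0 with the remaining probability. Its mean is $X$.

Let $\bar\xi$ be the average of $K$ independent copies of $\xi$. By Hoeffding's inequality,
$$\Pr\big(|\bar\xi(H)-X(H)|>\gamma\rho/2\big)\le2e^{-K\gamma^2/8}\le\frac1{2Q}.$$
So some value of $\bar\xi$ is within $\gamma\rho/2$ of $X$ on every $H\in\mathcal H$. Classify $X$ by one such value. There are at most $(2J+1)^K$ possible values. ∎

### 4.2 Halving the radius

Say that $T\subseteq\mathbb R^d$ has *radius at most $r$* if there is $Y\in\mathbb Z^n$ with $\|S_t-Y\|_1\le r$ for all $t\in T$.

**Proposition 11.** A set of radius at most $r>0$ can be partitioned into $\exp(O(d\log^5n))$ sets of radius at most $r/2$.

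*Proof.* Let $T$ be the set, let $Y$ be as in the definition, and put $h=\lceil\log_2n\rceil$. We use Lemma 9 repeatedly to split the problem, until each part is responsible for at most one coordinate of $S_t$.

A *piece* is a triple $(Z,y,W)$, where $Z\subseteq[n]$, $W\in\mathbb Z^n$, and $y:\mathbb R^d\to\mathbb R^n$ is a map whose coordinates each have the form
$$\text{constant}+2\langle t,a\rangle\quad\text{for some }a\in A.$$
The *error* of the piece at $t$ is
$$\big\|S(y(t))-[S_t|W]_Z\big\|_1 .$$
An *$i$-system* on $T'\subseteq T$ is a list of $2^i$ pieces such that:

- their sets $Z$ partition $[n]$, with empty sets allowed;
- each $Z$ has at most $2^{h-i}$ elements;
- at every $t\in T'$, their errors sum to at most $ir/(2h)$.

The single piece $([n],x(\cdot),0)$ is a 0-system on $T$.

*Claim. If $i<h$ and $T'$ has an $i$-system, then $T'$ can be partitioned into $\exp(O(d\log^4n))$ sets that each have an $(i+1)$-system.*

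**Choosing the splits.** The *type* of $u\in\mathbb R^d$ is the list of signs of $\langle u,a-a'\rangle$ for $a,a'\in A$. Types correspond to faces of an arrangement of $\binom n2$ hyperplanes, so there are at most $(2\binom n2+1)^d\le n^{2d}$ of them.

Fix a type and a piece $(Z,y,W)$. Sort the coordinates of $y$ by decreasing derivative in a direction $u$ of that type, breaking ties by index. This order depends only on the type and the piece. Let $H$ be the shortest prefix that contains $\lceil|Z|/2\rceil$ elements of $Z$.

**Partitioning $T'$.** Let $X(t)$ be the concatenation of the vectors $S(y(t))$ over all pieces. It has at most $n^2$ coordinates. For $t\in T'$, it lies within distance $r+r/2\le2r$ of the concatenation of the constant vectors $[Y|W]_Z$.

Each type gives one subset of the coordinates of $X$, namely the disjoint union of the sets $H$ of all pieces. Apply Lemma 10 to these subsets, with $\rho=2r$ and $\gamma=1/(8h)$. This partitions $T'$ into $\exp(O(d\log^4n))$ classes.

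In each nonempty class choose a point $t_0$, and divide the class further according to the type of $t-t_0$. The total number of parts is still $\exp(O(d\log^4n))$.

Fix one part $T''$, and use the sets $H$ belonging to its type. For each piece put
$$\varphi(t)=|S(y(t))\cap H|-|S(y(t_0))\cap H| .$$
Since $t$ and $t_0$ lie in the same class,
$$\sum_{\text{pieces}}\varphi(t)\le \frac r{4h}\qquad\text{for all }t\in T''.\tag{4}$$

**Splitting a piece.** Let $e^*$ be the last index of the prefix $H$, or the first index in the order if $H$ is empty. Define
$$y_0(t)=y(t_0)+\big(y(t)_{e^*}-y(t_0)_{e^*}\big)\mathbf 1,\qquad V=S(y(t_0)).$$
Then $S(y_0(t))=V$ for all $t$. For $t\in T''$, the choice of order gives $y(t)\ge y_0(t)$ on $H$ and $y(t)\le y_0(t)$ off $H$.

Replace the piece by
$$\big(Z\cap H,\ [y|y_0]_H,\ [W|V]_H\big)\qquad\text{and}\qquad\big(Z\setminus H,\ [y_0|y]_H,\ [V|W]_H\big).$$
Both are pieces, because every coordinate of $y_0$ has the same slope as $y_{e^*}$. Both sets have at most $2^{h-i-1}$ elements.

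By Lemma 9, $S([y(t)|y_0(t)]_H)$ is at distance $\varphi(t)$ from $[S(y(t))|V]_H$. So the error of the first new piece is at most $\varphi(t)$ plus the part of the old error that lies on $H$. In the same way, the error of the second is at most $\varphi(t)$ plus the part of the old error that lies off $H$. By (4), the total error grows by at most $r/(2h)$. This proves the claim.

Applying the claim $h$ times partitions $T$ into $\exp(O(d\log^5n))$ sets that each have an $h$-system. Consider one of them.

Every $e\in[n]$ has its own piece $(\{e\},y,W)$. Put $Y'_e=m-\sum_{e'\ne e}W_{e'}$. The coordinates of $S(y(t))$ sum to $m$, so $|(S_t)_e-Y'_e|$ is at most the error of this piece. Summing over $e$ gives $\|S_t-Y'\|_1\le r/2$. ∎

### 4.3 Proof of Theorem 2

The whole space $\mathbb R^d$ has radius at most $n$. After $\lceil\log_2n\rceil+1$ rounds of Proposition 11, every part has radius at most $1/2$. Since $S_t$ and the centres are integer vectors, $S_t$ is constant on each part. Therefore
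$$|\{S_t:t\in\mathbb R^d\}|\le\exp(O(d\log^6n)).\tag{5}$$
With (3), this proves the first assertion.

For the other two we use the localization of [2]. There are at most $mn^2$ hyperplanes of the form
$$\{t:\|b+t-a\|=\|b+t-a'\|\},\qquad b\in B,\quad a\ne a'\in A.$$
They cut $\mathbb R^d$ into $O((mn^2)^d)$ open cells. In each cell, every $b+t$ has a fixed set of $m$ nearest neighbours in $A$. An optimal matching sends $b$ to one of them, since otherwise one of them would be both unused and closer.

So on each cell the optimal cost equals that of a sub-instance $(A',B)$ with $|A'|\le m^2$. By the first assertion, at most $\exp(O(d\log^6m))$ regions meet the cell. This gives the bound for fixed $d$.

In the plane, Ben-Avraham et al. [2, Section 3] show that there is a convex subdivision with $O(n^2m^4)$ cells, in each of which the $m$ nearest neighbours of every $b+t$ are fixed. Using this subdivision gives $n^2\exp(O(\log^6m))$. ∎

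## 5. Proof of Theorem 3

Enumerate the $O((mn^2)^d)$ open cells of Section 4.3 and their sub-instances $(A',B)$. This takes polynomial time for fixed $d$. An optimal translation lies in the closure of some cell. By continuity, it suffices to solve every sub-instance and return the best answer.

Fix a sub-instance. The best translation for a matching $\mu$ is the centroid of $\mu(B)$ minus the centroid of $B$. Choose a full-dimensional rational box $\Omega$ that contains $A'$ shifted by minus the centroid of $B$. Then $\Omega$ contains all these best translations.

We compute the envelope $\mathcal E=\min_\mu g_\mu$ on $\Omega$ by outer approximation, in the manner of Eisner and Severance [5]. At a given $t$, the Hungarian method [8] with lexicographically ordered costs finds an optimal matching with matched set $S_t$ in polynomial time. Start a list with one such matching, and repeat the following.

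1. Let $g$ be the minimum of $g_\mu$ over the list. Compute the vertices of the subdivision of $\Omega$ into the polytopes on which $g$ is affine.
2. Solve the assignment problem at each vertex $t$. If $\mathcal E(t)<g(t)$ at some vertex, add the matching found there to the list. Otherwise stop.

Each added matching has a new function $g_\mu$, and hence a new matched set $S_t$. By (5), there are at most $\exp(O(\log^6m))$ rounds.

For fixed $d$, each round takes time polynomial in the length of the list and the input length. The vertices have polynomial bit length, because each is determined by $d$ equations that have the form $g_\mu=g_{\mu'}$ or come from facets of $\Omega$.

At termination, $\mathcal E=g$ at every vertex. Since $\mathcal E$ is concave, $\mathcal E\ge g$ on every polytope. The reverse inequality always holds, so $\mathcal E=g$ on $\Omega$. The list therefore contains a matching that is optimal at a globally optimal translation. Evaluate each listed matching at its own best translation and return the cheapest. ∎

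## 6. What remains open

Let $N_d(n)$ be the largest number of regions for $|A|=n$ in $\mathbb R^d$. Planar examples embed in every higher dimension. So for each fixed $d\ge2$ we have proved
$$\Omega\!\left(\frac{\log^2n}{\log\log n}\right)\le\log N_d(n)\le O(\log^6n).$$
The correct power of $\log n$ remains open.

So does the existence of a polynomial-time algorithm for the best translation. By Theorem 1, such an algorithm cannot enumerate the regions. By Theorem 3, the problem is not NP-hard in fixed dimension unless every problem in NP can be solved in quasi-polynomial time.
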